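\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\APA}{\mathsf{APA}}
\newcommand{\CFL}{\mathsf{CFL}}
\newcommand{\NLIN}{\mathsf{NLIN}}
\newcommand{\NQL}{\mathsf{NQL}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\col}[1]{\mathit{#1}}
\newcommand{\scol}[1]{\overline{\mathit{#1}}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\step}{\mathrm{step}}
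\newcommand{\last}{\mathrm{last}}

\begin{document}

\title{Affine Parikh Automata and Nondeterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Affine Parikh automata are finite automata whose transitions apply affine maps to a vector of registers.
The registers have no influence on the control flow and are inspected a single time, once the input has been read.
Cadilhac, Finkel, and McKenzie, who introduced the model, asked whether it misses some context-free or some context-sensitive language.

We show that it misses no context-free language.
In fact, affine Parikh automata accept every language in $\NLIN$, that is, nondeterministic linear time on random access machines.
This is optimal up to a polylogarithmic factor, as each of their languages is accepted by a nondeterministic Turing machine in time $O(n\log^2 n)$.
For context-sensitive languages our answer is conditional: one of them is missed unless $\NP=\PSPACE$, and an unconditional proof would show that $\NLIN$ does not contain nondeterministic linear space.
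\end{abstract}

\section{Introduction}

A simple way to strengthen a finite automaton is to let it compute numbers on the side and to consult them only when deciding whether to accept.
The Parikh automata of Klaedtke and Rue\ss~\cite{KR} do so with counters: every transition adds a vector, and the sum has to belong to a semilinear set.
Cadilhac, Finkel, and McKenzie~\cite{CFM11,CFM12} replaced these additions by arbitrary affine maps.
The resulting \emph{affine Parikh automata} still read one letter per step, and their registers can still neither enable nor disable a transition.

For example, the update $x \mapsto 3x+a$ appends the digit~$a$ to the ternary representation of~$x$.
With two registers of this kind, an automaton can check that two words are equal, which no Parikh automaton can do.
A pushdown store seems to be a different matter.
A register can hold its content, but the automaton never gets to see the topmost symbol, and it has only one test at its disposal, while a pushdown automaton makes one in every step.

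Cadilhac, Finkel, and McKenzie showed that affine Parikh automata accept only context-sensitive languages and that their emptiness problem is undecidable.
They asked whether there are context-free or context-sensitive languages that the model does not accept, and how difficult this question is~\cite{CFM11,CFM12}.
Later, Cadilhac, Krebs, and McKenzie~\cite{CKM} described the deterministic variant in terms of rational series.
To our knowledge, the question has remained open for the nondeterministic model.
The closest results concern automata that multiply a register by elements of a group.
Automata over a free group, and hence over $2\times 2$ integer matrices, accept all context-free languages~\cite{Kambites}, even in linear time~\cite{SDS,Salehi}.
However, these constructions use $\varepsilon$-transitions, which affine Parikh automata do not have.

We answer the context-free part of the question and locate the class~$\APA$ of languages of affine Parikh automata up to a polylogarithmic factor in time:
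\[
\CFL \;\subseteq\; \NTIME(n) \;\subseteq\; \NLIN \;\subseteq\; \APA \;\subseteq\; \NTIME(n\log^2 n)\cap\DSPACE(n).
\]
The first two inclusions are classical, and the last two are our contribution.
Here, $\NLIN$ is Grandjean's class of nondeterministic linear time on random access machines~\cite{Grandjean}.
Thus, a single test on blindly updated registers suffices to accept
\begin{itemize}
    \item every context-free language,
    \item every language accepted in linear time by a nondeterministic multitape Turing machine, and
    \item every language accepted by a nondeterministic random access machine with $O(n/\log n)$ operations on $O(\log n)$-bit numbers, which covers many classical $\NP$-complete problems~\cite{Grandjean}.
\end{itemize}

We first prove that $\APA$ consists of the languages that have certificates of linear length whose validity is expressed by the vanishing of one rational series.
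Together with the linear-time result on free groups mentioned above, this would already give the first item.
The main work goes into the last one, where we have to certify the answers of a random access memory.

Following Gurevich and Shelah~\cite{GS} and Grandjean~\cite{Grandjean}, we reduce this task to checking that one list is a permutation of another.
Such checks are commonly done by randomized fingerprinting~\cite{BEGKN}, for instance by evaluating sums of fractions at a random point~\cite{Habock}.
We have no randomness, so we take powers of distinct primes as denominators, which makes the comparison exact.
The primes have to be certified in turn, and there is only room for $O(\log n)$ bits per prime.
We therefore certify all of them at once, by a single B\'ezout identity between their product and a factorial.

Finally, we turn to the context-sensitive part of the question, which we do not settle unconditionally.
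There is a context-sensitive language outside $\APA$ unless $\NP=\PSPACE$.
Conversely, our main theorem shows what such a result has to overcome: every proof that a language is outside $\APA$ is a superlinear lower bound for nondeterministic random access machines.

Two routine simulations are deferred to the appendix.

\section{Definitions}
\label{sec_definitions}

We write $\nats$ for the nonnegative integers, $\varepsilon$ for the empty word, and $\log$ for the binary logarithm.
If $\Theta\subseteq\Gamma$ are alphabets, then the \emph{$\Theta$-subword} of $u\in\Gamma^*$ is obtained by deleting all letters outside~$\Theta$.

We identify the input alphabet~$\Sigma$ with $\{1,\ldots,B-1\}$ and let $\val(w)$ be the number with base-$B$ representation~$w\in\Sigma^*$, where $\val(\varepsilon)=0$.
As the digit~$0$ is not used, $\val$ is injective.

\subparagraph*{Affine Parikh Automata}
A subset of $\nats^d$ is \emph{linear} if it has the form $\{\vec v_0+\sum_{i=1}^k z_i\vec v_i \mid z_1,\ldots,z_k\in\nats\}$ with $\vec v_0,\ldots,\vec v_k\in\nats^d$.
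Finite unions of linear sets are called \emph{semilinear}.
In particular, the solutions in $\nats^d$ of a system of linear equations with integer coefficients form a semilinear set~\cite{GinsburgSpanier}.

An \emph{affine Parikh automaton} is a triple $(\aut,U,C)$.
Here, $\aut$ is a nondeterministic finite automaton over~$\Sigma$ with transition relation $\Delta\subseteq Q\times\Sigma\times Q$, the function~$U$ assigns to each transition a map $\vec x\mapsto M\vec x+\vec v$ with $M\in\nats^{d\times d}$ and $\vec v\in\nats^d$, and $C\subseteq\nats^d$ is semilinear.
A word is accepted if $\aut$ has an accepting run on it such that applying the maps of its transitions, in order, to the zero vector yields a vector in~$C$.
We write $\APA$ for the class of languages accepted in this way.

\begin{example}
Consider a two-state automaton for $\{1,2\}^*\,\$\,\{1,2\}^*$ with registers $x$ and~$y$.
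A digit~$a$ before the~$\$$ triggers $x\mapsto 3x+a$, and a digit~$a$ after it triggers $y\mapsto 3y+a$.
With $C=\{(n,n)\mid n\in\nats\}$, the automaton accepts $\{w\$w\mid w\in\{1,2\}^*\}$.
\end{example}

There is also a variant over the rationals, whose languages are all in~$\APA$~\cite{CFM11}.
The automata we construct only test linear equations, so they belong to both variants.
Hence, our results hold for both.

\subparagraph*{Rational Series}
A function $f\colon\Gamma^*\to\ints$ is a \emph{rational series} if $f(u)=\lambda\mu(u)\gamma$ for an integer row vector~$\lambda$, an integer column vector~$\gamma$, and a morphism $\mu\colon\Gamma^*\to\ints^{d\times d}$.
We write $fg$ for the pointwise product and $f\circ g$ for the Cauchy product, i.e., $(f\circ g)(u)=\sum_{u=vv'}f(v)g(v')$.
If $f(\varepsilon)=0$, then $f^*(u)$ is the sum of $f(v_1)\cdots f(v_k)$ over all factorizations $u=v_1\cdots v_k$ into $k\geq 0$ nonempty words.

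\begin{proposition}[see~\cite{BR}]
\label{prop_series}
Constant functions and characteristic functions of regular languages are rational series.
If $f$ and $g$ are rational series, then so are $f+g$, $f-g$, $fg$, $f\circ g$, and, provided that $f(\varepsilon)=0$, also~$f^*$.
\end{proposition}

Thus, every integer polynomial in rational series is a rational series.

\begin{remark}
\label{remark_registers}
Let every letter of $\Gamma$ act on $\ints^d$ by an affine map with integer coefficients.
Then, each coordinate of the vector reached from~$\vec 0$ by reading~$u$ is a rational series in~$u$, as an extra coordinate with constant value~$1$ makes the maps linear.
In particular, if $\Theta\subseteq\Gamma$ is a set of digits, then the value of the $\Theta$-subword in a fixed base is a rational series.
\end{remark}

\subparagraph*{Random Access Machines}
The classes $\NTIME$, $\DSPACE$, and $\NSPACE$ refer to multitape Turing machines, and $\CFL$ is the class of context-free languages.

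A \emph{nondeterministic random access machine} has finitely many variables and memory cells $\mathtt{M}[0],\mathtt{M}[1],\ldots$, all of which hold natural numbers and are initially zero.
Its program is a finite list of instructions, numbered from~$0$.
The last one is \texttt{STOP}, and each of the others has one of the following forms, where $X,Y,Z$ are variables and $e\in\nats$:
\begin{itemize}
    \item $X:=e$, \ $X:=Y+Z$, \ or $X:=Y\cdot Z$;
    \item $X:=\mathtt{M}[Y]$ \ or $\mathtt{M}[Y]:=X$;
    \item $\texttt{IF } X=Y \texttt{ GOTO } \ell' \texttt{ ELSE } \ell''$;
    \item $\texttt{GUESS } X$, which assigns an arbitrary number to~$X$;
    \item $\texttt{READ } X$, which consumes an arbitrary prefix~$z$ of the unread input and assigns $\val(z)$ to~$X$.
\end{itemize}
A run is accepting if it reaches \texttt{STOP} with all input consumed.
Subtraction, division, and order comparisons take a constant number of steps, as their results can be guessed and verified.

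A language~$L$ is in $\NLIN$ if it is the language of such a machine and there is a~$c$ such that every $w\in L$ of length $n\geq 2$ has an accepting run with at most $cn/\log n$ steps in which no variable exceeds~$n^c$.
Grandjean's machines~\cite{Grandjean} use smaller integers and read blocks of a prescribed length.
Being more liberal here only makes our main theorem stronger.

\begin{proposition}[\cite{BG,Grandjean}]
\label{prop_classical}
$\CFL\subseteq\NTIME(n)\subseteq\NLIN$.
\end{proposition}

For completeness, the appendix verifies the second inclusion for our machine model.

\section{Certificates}
\label{sec_certificates}

In this section, we replace automata by a description that is easier to work with.
We say that $L\subseteq\Sigma^*$ \emph{has linear certificates} if there are an alphabet~$\Gamma$, a morphism $h\colon\Gamma^*\to\Sigma^*$, a rational series~$f$ over~$\Gamma$, and a constant~$c\in\nats$ with the following properties.
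\begin{itemize}
    \item Soundness: if $f(u)=0$, then $h(u)\in L$.
    \item Completeness: for every nonempty $w\in L$ there is a $u$ with $f(u)=0$, $h(u)=w$, and $|u|\leq c|w|$.
\end{itemize}
Note that $h$ may erase letters and that soundness is required of certificates of every length.

\begin{theorem}
\label{thm_certificates}
A language is in $\APA$ if and only if it has linear certificates.
\end{theorem}

\begin{proof}
First, let $L$ have linear certificates, with $f(u)=\lambda\mu(u)\gamma$.
We build an automaton that guesses at most $c$ letters of a certificate per input letter.
Its states are an initial state~$q_I$ and the words $s\in\Gamma^*$ with $|s|\leq c$.
For every $a\in\Sigma$, there is an $a$-transition from every state to every state $s\neq q_I$.
All states $s\neq q_I$ are accepting, and $q_I$ is accepting if and only if $\varepsilon\in L$.

For the moment, we use integer registers, namely a row vector~$\vec x$ and two scalars $y$ and~$z$.
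An $a$-transition into~$s$ performs
\[
\vec x\mapsto\vec x\,\mu(s),\qquad y\mapsto By+a,\qquad z\mapsto B^{|h(s)|}z+\val(h(s)),
\]
except that transitions leaving $q_I$ set $\vec x$ to the constant $\lambda\mu(s)$.
The final test is $\vec x\,\gamma=0$ and $y=z$.

The empty word is treated correctly, since the zero vector passes the test.
Now, consider a run on a nonempty word~$w$ that visits $s_1,\ldots,s_{|w|}$, and let $u=s_1\cdots s_{|w|}$.
It ends with $\vec x\,\gamma=f(u)$, $y=\val(w)$, and $z=\val(h(u))$.
So, it passes the test if and only if $f(u)=0$ and $h(u)=w$.
As $u$ ranges over all words of length at most $c|w|$, the automaton accepts~$L$.

To obtain registers over~$\nats$, we represent an integer vector as a difference $\vec r^{\,+}-\vec r^{\,-}$.
Given an update $\vec r\mapsto M\vec r+\vec v$, write $M=M^+-M^-$ and $\vec v=\vec v^{\,+}-\vec v^{\,-}$ with nonnegative parts, and replace it by
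\[
(\vec r^{\,+},\vec r^{\,-})\mapsto
(M^+\vec r^{\,+}+M^-\vec r^{\,-}+\vec v^{\,+},\;
 M^-\vec r^{\,+}+M^+\vec r^{\,-}+\vec v^{\,-}).
\]
The final test remains a system of linear equations, so it defines a semilinear set.

Conversely, let $(\aut,U,C)$ accept~$L$, where $C$ is the union of the linear sets with vectors $\vec v_{j,0},\ldots,\vec v_{j,k}$ for $j\in J$.
By adding zero vectors, we may assume that $k$ does not depend on~$j$.
Let $\Gamma$ consist of the transitions $\Delta$ and of binary digits $0_i,1_i$ for $1\leq i\leq k$.
The morphism~$h$ maps each transition to its label and erases the digits.
For $u\in\Gamma^*$, let $\vec x(u)$ be the vector computed along the $\Delta$-subword of~$u$, and let $z_i(u)$ be the binary value of its $\{0_i,1_i\}$-subword.
Let $\chi(u)$ be $0$ if the $\Delta$-subword is an accepting run of~$\aut$, and $1$ otherwise.
By Proposition~\ref{prop_series} and Remark~\ref{remark_registers},
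\[
f(u)=\chi(u)+\prod_{j\in J}\Bigl\|\vec x(u)-\vec v_{j,0}-\sum_{i=1}^k z_i(u)\,\vec v_{j,i}\Bigr\|^2
\]
is a rational series, where $\|\cdot\|$ is the Euclidean norm.
If $f(u)=0$, then $u$ contains an accepting run on $h(u)$ that computes a vector in~$C$, which shows soundness.

For completeness, note that the entries of the vector computed by a run of length $n\geq 1$ are at most $K^n$ for some constant~$K$.
If this vector is in the $j$-th linear set, then the coefficients of the nonzero $\vec v_{j,i}$ are at most~$K^n$, and the others can be taken to be zero.
So, appending their binary representations to the run yields a certificate of length~$O(n)$.
\end{proof}

Our certificates will consist of many blocks.
The next lemma lists the ways in which a rational series can aggregate information about them.

\begin{lemma}
\label{lemma_blocks}
Let $f$ and $g$ be rational series over~$\Gamma_0$ and let $\#\notin\Gamma_0$.
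For each of the following expressions, there is a rational series over $\Gamma_0\cup\{\#\}$ that takes this value on every word $u_1\#\cdots u_m\#$ with $m\geq1$ and $u_1,\ldots,u_m\in\Gamma_0^*$.
\begin{enumerate}
    \item\label{blocks_ends} $f(u_1)$, and likewise $f(u_m)$.
    \item\label{blocks_adjacent} $\sum_{i<m}f(u_i)\,g(u_{i+1})$.
    \item\label{blocks_product} $\prod_i f(u_i)$.
    \item\label{blocks_fraction} $\sum_i g(u_i)\prod_{l\neq i}f(u_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat f$ map $v\#$ to $f(v)$ for $v\in\Gamma_0^*$, and all other words to zero.
It is rational: extend $f$ by $\mu(\#)=0$ and take the Cauchy product with the characteristic function of~$\{\#\}$.
Define $\hat g$ in the same way, and let $e=(\hat 1)^*$, where $1$ is the constant series.
A word $u_1\#\cdots u_m\#$ has only one factorization into words from $\Gamma_0^*\#$.
Hence, the required series are
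\[
\hat f\circ e \ \text{ and } \ e\circ\hat f,\qquad
e\circ\hat f\circ\hat g\circ e,\qquad
\hat f^*,\qquad
\hat f^*\circ\hat g\circ\hat f^*.\qedhere
\]
\end{proof}

\begin{example}
Let $\chi$ be the characteristic function of the complement of $(a^*b^*\#)^+$, and let $g(v)$ be the square of the difference between the numbers of $a$'s and $b$'s in~$v$.
By Item~\ref{blocks_fraction} with $f=1$, we can add $\sum_i g(u_i)$ to~$\chi$.
The sum vanishes exactly on $\{a^nb^n\#\mid n\in\nats\}^+$, so this language is in~$\APA$.
Here, one final test has replaced unboundedly many intermediate ones.
\end{example}

\section{Expressiveness}
\label{sec_expressiveness}

In this section, we prove our main result.

\begin{theorem}
\label{thm_main}
$\NLIN\subseteq\APA$.
\end{theorem}

With Proposition~\ref{prop_classical}, it answers the question about context-free languages.

\begin{corollary}
Every context-free language, and every language in $\NTIME(n)$, is accepted by an affine Parikh automaton.
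\end{corollary}

The proof has three steps.
We describe runs of a random access machine by tables, which are subject to local conditions and to one permutation constraint.
Then, we express the permutation constraint by a fixed number of arithmetic identities.
Finally, we collect everything in one rational series.

Throughout, we fix a constant $m_0\geq 2$ such that the interval $(m,m^2]$ contains at least $m$ primes for every $m\geq m_0$.
It exists by Chebyshev's theorem that there are $\Omega(x/\log x)$ primes below~$x$.

\subsection{Tables}

A \emph{condition} is built, using $\wedge$ and~$\vee$, from atoms $P=P'$ and $P<P'$, where $P$ and $P'$ are polynomials with integer coefficients.
A \emph{table system} consists of
\begin{itemize}
    \item a finite set~$X$ of columns, with a distinguished column~$\col{in}$,
    \item conditions $\varphi_\first$ and $\varphi_\last$ over~$X$, and a condition $\varphi_\step$ over $X$ and a primed copy of~$X$, and
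    \item two tuples $\vec x=(x_1,\ldots,x_k)$ and $\vec y=(y_1,\ldots,y_k)$ of columns.
\end{itemize}
A \emph{table} for $w\in\Sigma^*$ is a sequence of rows $r_1,\ldots,r_m\colon X\to\nats$, with $m\geq 1$, that satisfies the following requirements.
\begin{enumerate}
    \item[(T1)] There is a factorization $w=w_1\cdots w_m$ with $r_i(\col{in})=\val(w_i)$ for all~$i$.
    \item[(T2)] We have $\varphi_\first(r_1)$, $\varphi_\last(r_m)$, and $\varphi_\step(r_i,r_{i+1})$ for all $i<m$.
    \item[(T3)] The list $r_1(\vec y),\ldots,r_m(\vec y)$ is a permutation of the list $r_1(\vec x),\ldots,r_m(\vec x)$.
\end{enumerate}

\begin{lemma}
\label{lemma_tables}
For every $L\in\NLIN$ there are a table system and an integer $c\geq 1$ such that the following holds.
\begin{enumerate}
    \item\label{tables_sound} Every word that has a table is in~$L$.
    \item\label{tables_complete} Every $w\in L$ has a table with $m\geq m_0$ rows, where $m\log m\leq c(|w|+1)$ and all entries are less than~$m^c$.
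\end{enumerate}
\end{lemma}

The table has one row per step of the machine.
The columns~$\vec x$ list the memory accesses in chronological order, and the columns~$\vec y$ list them by address, so that consecutive accesses to a cell become neighbours.
This is the usual sorting argument~\cite{GS,Grandjean}, and we spell it out in the appendix.

\subsection{Permutations}

Requirement~(T3) relates rows that may be far apart, in an order we do not control.
We handle it by tagging the entries of both lists with primes and comparing two sums of fractions.

Fix $c\geq 1$ and two lists $\vec a_1,\ldots,\vec a_m$ and $\vec b_1,\ldots,\vec b_m$ of vectors in~$\nats^k$, with entries $a_{i,j}$ and~$b_{i,j}$.
A \emph{witness} for these lists consists of natural numbers $p_1,\ldots,p_m$, $q_1,\ldots,q_m$, $\alpha$, and~$\beta$ such that
\begin{enumerate}
    \item[(W1)] $1<p_1<\cdots<p_m\leq m^2$, and $1<q_i$ for all~$i$,
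    \item[(W2)] $a_{i,j}<p_i^c$ and $b_{i,j}<q_i^c$ for all $i$ and~$j$,
    \item[(W3)] $\alpha\prod_i p_i=1+\beta\cdot m!$,
    \item[(W4)] $\prod_i p_i=\prod_i q_i$, and
    \item[(W5)] $\sum_i a_{i,j}\prod_{l\neq i}p_l^c=\sum_i b_{i,j}\prod_{l\neq i}q_l^c$ for all~$j$.
\end{enumerate}
Given~(W4), the last identity says that $\sum_i a_{i,j}/p_i^c=\sum_i b_{i,j}/q_i^c$.

\begin{lemma}\hfill
\label{lemma_witness}
\begin{enumerate}
    \item\label{witness_sound} If two lists have a witness, then they are permutations of each other.
    \item\label{witness_complete} If two lists of length $m\geq m_0$ with entries less than~$m^c$ are permutations of each other, then they have a witness with $q_1,\ldots,q_m\leq m^2$ and $\alpha,\beta\leq m^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{witness_sound}.)
By~(W3), no $p_i$ has a prime factor that is at most~$m$.
As $1<p_i\leq m^2$, every $p_i$ is therefore a prime, and these primes are distinct by~(W1).
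By~(W4), the product of the $m$ numbers $q_i>1$ has exactly $m$ prime factors, counted with multiplicity.
So, each $q_i$ is a prime, and there is a permutation~$\pi$ with $q_{\pi(i)}=p_i$ for all~$i$.

Fix $i$ and~$j$, and let $N=\prod_{l\neq i}p_l^c=\prod_{l\neq\pi(i)}q_l^c$.
Modulo~$p_i^c$, all summands in~(W5) vanish, except for the $i$-th one on the left and the $\pi(i)$-th one on the right.
Hence, $a_{i,j}N\equiv b_{\pi(i),j}N \pmod{p_i^c}$.
Since $N$ is coprime to~$p_i$, we obtain $a_{i,j}\equiv b_{\pi(i),j}\pmod{p_i^c}$.
Both numbers are less than~$p_i^c$ by~(W2), so they are equal.
Thus, $\vec a_i=\vec b_{\pi(i)}$ for all~$i$.

\ref{witness_complete}.)
Let $\pi$ be a permutation with $\vec a_i=\vec b_{\pi(i)}$ for all~$i$.
Pick primes $m<p_1<\cdots<p_m\leq m^2$ and let $q_{\pi(i)}=p_i$.
Then, (W1), (W2), (W4), and (W5) hold.
The product $P=\prod_i p_i$ is coprime to~$m!$.
Let $\alpha\in\{1,\ldots,m!\}$ be its inverse modulo~$m!$, and let $\beta=(\alpha P-1)/m!$.
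Then, (W3) holds, $\alpha\leq m!\leq m^{2m}$, and $0\leq\beta<P\leq m^{2m}$.
\end{proof}

In particular, the witness in Item~\ref{witness_complete} takes only $O(m\log m)$ bits.

\subsection{From Tables to Automata}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $L\in\NLIN$, and fix a table system and a constant~$c$ as in Lemma~\ref{lemma_tables}.
By Theorem~\ref{thm_certificates}, it suffices to show that $L$ has linear certificates.

\textbf{Local conditions.}
We add three fresh columns $t$, $p$, and~$q$, and strengthen the three conditions by the following conjuncts:
\begin{itemize}
    \item $t=1$ in the first row;
    \item $t'=t+1$ and $p<p'$ in adjacent rows;
    \item $p<t^2+1$ in the last row;
    \item $1<p$, $1<q$, and $x_j<p^c$ and $y_j<q^c$ for $1\leq j\leq k$ in every row. These conjuncts are added to both $\varphi_\step$ and $\varphi_\last$.
\end{itemize}
They say that $r_i(t)=i$ for all~$i$, and that (W1) and (W2) hold for $p_i=r_i(p)$, $q_i=r_i(q)$, $\vec a_i=r_i(\vec x)$, and $\vec b_i=r_i(\vec y)$.

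Next, we turn the strengthened conditions into polynomials $P_\first$, $P_\step$, and~$P_\last$.
An atom $P=P'$ becomes $P-P'$.
Each occurrence of an atom $P<P'$ becomes $P+1+s-P'$, where $s$ is a fresh, unprimed \emph{slack} column.
A conjunction becomes the sum of the squares of its parts, and a disjunction becomes their product.

By induction on the condition, it holds whenever its polynomial vanishes for some slack values in~$\nats$.
Conversely, if it holds, then its polynomial vanishes for the slack values $s=\max\{P'-P-1,0\}$.
These choices do not conflict along a table, as every slack column belongs to just one of the three polynomials and occurs there unprimed.

\textbf{Encoding.}
Let $\Gamma_0$ consist of~$\Sigma$ and of a pair of binary digits $0_z,1_z$ for every~$z$ that is $\alpha$, $\beta$, or a column other than~$\col{in}$.
Let $\Gamma=\Gamma_0\cup\{\#\}$, and let $h$ map a word over~$\Gamma$ to its $\Sigma$-subword.
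We call $u\in\Gamma^*$ \emph{well formed} if $u=u_1\#\cdots u_m\#$ with $m\geq1$ and $u_1,\ldots,u_m\in\Gamma_0^*$.

Such a word encodes rows $r_1,\ldots,r_m$ as follows.
We let $r_i(\col{in})=\val(h(u_i))$.
For every other column~$z$, we let $r_i(z)$ be the binary value of the $\{0_z,1_z\}$-subword of~$u_i$.
Furthermore, $\alpha$ and $\beta$ are the binary values of the corresponding subwords of the whole word~$u$.
By Remark~\ref{remark_registers}, $\alpha$ and $\beta$ are rational series in~$u$, and every polynomial in the entries of~$r_i$ is a rational series in~$u_i$, which does not depend on~$i$.

\textbf{The series.}
Consider the following quantities, which are defined for well-formed~$u$:
\begin{align*}
E_1&=P_\first(r_1)^2+P_\last(r_m)^2+\sum_{i<m}P_\step(r_i,r_{i+1})^2,\\
E_2&=\alpha\prod_i r_i(p)-1-\beta\prod_i r_i(t),\\
E_3&=\prod_i r_i(p)-\prod_i r_i(q),\\
E_{3+j}&=\sum_i r_i(x_j)\prod_{l\neq i}r_l(p)^c-\sum_i r_i(y_j)\prod_{l\neq i}r_l(q)^c
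\qquad\text{for $1\leq j\leq k$.}
\end{align*}
Each of them agrees with a rational series on well-formed words.
For~$E_1$, expand $P_\step^2$ into finitely many products of a polynomial in the unprimed columns and a polynomial in the primed ones, and apply Items~\ref{blocks_ends} and~\ref{blocks_adjacent} of Lemma~\ref{lemma_blocks}.
For $E_2$ and~$E_3$, apply Item~\ref{blocks_product}, and for the~$E_{3+j}$, apply Item~\ref{blocks_fraction}.

Let $\chi$ be the characteristic function of the regular language of words that are not well formed, and define
\[
f=\chi+E_1^2+\cdots+E_{3+k}^2.
\]
This is a rational series.
It vanishes on~$u$ if and only if $u$ is well formed and all the~$E_i$ are zero.

\textbf{Soundness.}
Let $f(u)=0$.
The rows encoded by~$u$ satisfy (T1) for $h(u)=h(u_1)\cdots h(u_m)$.
Since $E_1=0$, they satisfy (T2), (W1), and (W2), and we have $\prod_i r_i(t)=m!$.
Therefore, the vanishing of $E_2$, $E_3$, and the $E_{3+j}$ yields (W3), (W4), and (W5), respectively.
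By Lemma~\ref{lemma_witness}.\ref{witness_sound}, (T3) holds as well.
So, $h(u)$ has a table, and $h(u)\in L$ by Lemma~\ref{lemma_tables}.\ref{tables_sound}.

\textbf{Completeness.}
Let $w\in L$ be nonempty.
Take a table for~$w$ as in Lemma~\ref{lemma_tables}.\ref{tables_complete}, with factorization $w=w_1\cdots w_m$, and a witness as in Lemma~\ref{lemma_witness}.\ref{witness_complete}.
Fill the columns $t$, $p$, and~$q$ accordingly, and the slack columns as described above.
All entries are bounded by a fixed polynomial in~$m$.

Let $u_i$ consist of~$w_i$ followed by the binary representations of the entries of the $i$-th row other than~$\col{in}$, and append the binary representations of $\alpha$ and $\beta$ to~$u_1$.
Then, $u=u_1\#\cdots u_m\#$ satisfies $f(u)=0$ and $h(u)=w$.
The number of columns is constant, each entry has $O(\log m)$ digits, and $\alpha$ and $\beta$ have $O(m\log m)$ digits.
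Hence, $|u|=|w|+O(m\log m)=O(|w|)$.
\end{proof}

\section{Complexity}
\label{sec_complexity}

We now show that Theorem~\ref{thm_main} cannot be improved by more than a polylogarithmic factor.
The following bounds also sharpen the inclusion of $\APA$ in $\NSPACE(n)$ from~\cite{CFM11}.

\begin{theorem}\hfill
\label{thm_upper}
\begin{enumerate}
    \item\label{upper_time} $\APA\subseteq\NTIME(n\log^2 n)$.
    \item\label{upper_space} $\APA\subseteq\DSPACE(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L\in\APA$.
By Theorem~\ref{thm_certificates}, a word~$w$ of length $n\geq1$ is in~$L$ if and only if there is a~$u$ with $|u|\leq cn$, $h(u)=w$, and $\lambda\mu(u)\gamma=0$.
Note that the entries of $\mu(v)$ have $O(|v|+1)$ bits.

\ref{upper_time}.)
We guess~$u$, check $h(u)=w$, and write down the list of the matrices of the letters of~$u$.
Then, we repeatedly replace adjacent pairs of matrices by their products, until only one matrix is left.
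There are $O(\log n)$ rounds, and round~$j$ consists of $O(n/2^j)$ additions and multiplications of integers with $O(2^j)$ bits.
A multitape Turing machine multiplies $b$-bit integers in time $O(b\log b)$~\cite{HvdH}.
So, each round takes time $O(n\log n)$.

\ref{upper_space}.)
We enumerate all candidates~$u$, reusing space, and compute $\lambda\mu(u)$ from left to right.
\end{proof}

Consequently, affine Parikh automata characterize Schnorr's class $\NQL=\bigcup_k\NTIME(n\log^k n)$ of nondeterministic quasilinear time~\cite{Schnorr}.
Let $\$$ be a fresh letter and let
\[
\mathrm{pad}_k(L)=\bigl\{w\,\$^{\,|w|\lceil\log(|w|+2)\rceil^k}\bigm| w\in L\bigr\}.
\]

\begin{corollary}
A language~$L$ is in $\NQL$ if and only if $\mathrm{pad}_k(L)\in\APA$ for some~$k$.
\end{corollary}

\begin{proof}
The padding can be generated, and checked, in time linear in the length of the padded word.
So, if $L\in\NTIME(n\log^k n)$, then $\mathrm{pad}_k(L)\in\NTIME(n)\subseteq\APA$.
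Conversely, if $\mathrm{pad}_k(L)\in\APA$, then $L\in\NTIME(n\log^{k+2}n)$ by Theorem~\ref{thm_upper}.\ref{upper_time}.
\end{proof}

Finally, we collect what our bounds say about languages outside~$\APA$.

\begin{theorem}\hfill
\label{thm_outside}
\begin{enumerate}
    \item\label{outside_time} Some language in $\NTIME(n\log^3 n)$ is not in $\APA$.
    \item\label{outside_csl} If $\NP\neq\PSPACE$, then some context-sensitive language is not in $\APA$.
    \item\label{outside_barrier} If some context-sensitive language is not in $\APA$, then $\NSPACE(n)\not\subseteq\NLIN$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{outside_time}.)
If $t_2$ is time constructible and $t_1(n+1)=o(t_2(n))$, then $\NTIME(t_2)\not\subseteq\NTIME(t_1)$~\cite{SFM}.
The claim follows with Theorem~\ref{thm_upper}.\ref{upper_time}.

\ref{outside_csl}.)
The context-sensitive languages are those in $\NSPACE(n)$~\cite{Kuroda}.
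They include the language of true quantified Boolean formulas, which is $\PSPACE$-complete~\cite{SM}.
If it is in~$\APA$, then it is in~$\NP$.

\ref{outside_barrier}.)
Such a language is in $\NSPACE(n)$, and it is not in $\NLIN$ by Theorem~\ref{thm_main}.
\end{proof}

Item~\ref{outside_csl} only uses the easy inclusion $\APA\subseteq\NP$, while Item~\ref{outside_barrier} relies on our main theorem.

\section{Conclusion}

We have shown that affine Parikh automata accept all of nondeterministic linear time, even on random access machines, and nothing beyond nondeterministic quasilinear time.
In particular, they accept every context-free language, which settles this part of the question of Cadilhac, Finkel, and McKenzie.
Forbidding the registers to steer the computation thus costs very little, as a linear amount of guessing lets the automaton postpone all tests, including those on a random access memory, to the end of the input.

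It remains to remove the assumption from Theorem~\ref{thm_outside}.\ref{outside_csl}.
Recent simulations of multitape time~$t$ in space $t/\sqrt{\log t}$~\cite{BenDaniel} do not suffice for this purpose, since they save less than the factor $\log^2 n$ that is lost in Theorem~\ref{thm_upper}.\ref{upper_time}.
We also leave open whether $\APA=\NLIN$, and whether the number of registers induces an infinite hierarchy within~$\APA$.

\appendix
\section*{Appendix}

Here, we give the two simulations that involve random access machines.

\section{Proofs omitted in Section~\ref{sec_definitions}}

\begin{proof}[Proof of Proposition~\ref{prop_classical}]
A grammar in Greibach normal form yields a pushdown automaton without $\varepsilon$-transitions, which shows $\CFL\subseteq\NTIME(n)$.

Now, let $T$ be a nondeterministic multitape Turing machine that accepts~$L$ in time~$O(n)$.
We assume that its tapes are one-way infinite and that it idles once it has accepted.
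The random access machine guesses a block length $\ell\geq1$.
It stores every tape as an array of blocks of $\ell$ cells, with one number per block and with $0$ coding the blank block.
These arrays, and the following two, are interleaved in the memory.

First, the machine fills two lookup arrays.
\begin{itemize}
    \item The first maps $\val(z)$, for each $z\in\Sigma^*$ with $|z|\leq\ell$, to~$|z|$ and to the code of the block that holds $z$ followed by blanks.
    \item The second is indexed by a state of~$T$, the positions of the heads within their blocks, the contents of the three blocks around each head, and a sequence of $\ell$ nondeterministic choices. It holds the effect of these $\ell$ steps, or a flag saying that they cannot be executed.
\end{itemize}
There are $2^{O(\ell)}$ entries, and each is computed in $\ell^{O(1)}$ steps.
So, there is a constant~$\kappa$ such that this phase takes at most $2^{\kappa\ell}$ steps and uses numbers up to~$2^{\kappa\ell}$.

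Next, the machine loads the input by a sequence of \texttt{READ} instructions.
It verifies that every value is less than~$B^\ell$ and, using the first array, that every piece except the last has length exactly~$\ell$.
Then, it repeatedly guesses a sequence of choices and simulates $\ell$ steps of~$T$ by one lookup in the second array, at constant cost.
It jumps to \texttt{STOP} when $T$ has accepted, and it loops forever if a verification fails.

An accepting run has to consume the whole input, so the simulation is faithful for every~$\ell$.
For $\ell=\max\{1,\lfloor\log n/(2\kappa)\rfloor\}$, it takes $O(\sqrt n+n/\ell)=O(n/\log n)$ steps and uses polynomially bounded numbers.
\end{proof}

\section{Proofs omitted in Section~\ref{sec_expressiveness}}

\begin{proof}[Proof of Lemma~\ref{lemma_tables}]
Let $\mach$ be a machine witnessing $L\in\NLIN$.
Besides~$\col{in}$, the table system has a column for each variable of~$\mach$, a column~$\col{pc}$ for the number of the current instruction, and the columns
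\[
\vec x=(\col{ad},\tau,\col{old},\col{new})
\qquad\text{and}\qquad
\vec y=(\scol{ad},\overline{\tau},\scol{old},\scol{new}).
\]
The tuple~$\vec x$ says that, at time~$\tau$, the content of the cell with address~$\col{ad}$ is changed from $\col{old}$ to~$\col{new}$.
Every step makes one such access, which leaves the cell unchanged unless the instruction is a store.

We associate a condition~$\psi_\ell$ with the instruction in line~$\ell$, as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Instruction & Condition\\
\midrule
$X:=e$, \ $X:=Y+Z$, \ $X:=Y\cdot Z$ & $X'=e$, \ $X'=Y+Z$, \ $X'=Y\cdot Z$, respectively\\
$X:=\mathtt{M}[Y]$ & $\col{ad}=Y\wedge X'=\col{old}$\\
$\mathtt{M}[Y]:=X$ & $\col{ad}=Y\wedge\col{new}=X$\\
$\texttt{IF } X=Y \texttt{ GOTO } \ell' \texttt{ ELSE } \ell''$ &
$(X=Y\wedge\col{pc}'=\ell')\vee((X<Y\vee Y<X)\wedge\col{pc}'=\ell'')$\\
$\texttt{GUESS } X$ & $0=0$\\
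$\texttt{READ } X$ & $X'=\col{in}$\\
\texttt{STOP} & $\col{pc}'=\col{pc}$\\
\bottomrule
\end{tabular}
\end{center}
In addition, $\psi_\ell$ has the following conjuncts:
\begin{itemize}
    \item $V'=V$ for every variable~$V$ that the instruction does not assign,
    \item $\col{pc}'=\col{pc}+1$, unless the instruction is \texttt{IF} or \texttt{STOP},
    \item $\col{in}=0$, unless it is \texttt{READ}, and
    \item $\col{new}=\col{old}$, unless it is a store $\mathtt{M}[Y]:=X$.
\end{itemize}

The condition~$\varphi_\first$ says that $\tau=1$ and that $\col{pc}$, $\scol{old}$, and all variables are zero.
The condition~$\varphi_\last$ says that $\col{pc}$ is the line of \texttt{STOP} and that $\col{in}=0$.
Finally, $\varphi_\step$ is the conjunction of $\tau'=\tau+1$, of $\bigvee_\ell(\col{pc}=\ell\wedge\psi_\ell)$, and of
\begin{equation}
\label{eq_sorted}
\bigl(\scol{ad}<\scol{ad}'\wedge\scol{old}'=0\bigr)
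\;\vee\;
\bigl(\scol{ad}=\scol{ad}'\wedge\overline{\tau}<\overline{\tau}'\wedge\scol{old}'=\scol{new}\bigr).
\end{equation}

\ref{tables_sound}.)
Consider a table $r_1,\ldots,r_m$ for $w=w_1\cdots w_m$.
We have $r_i(\tau)=i$ for all~$i$.
By~(T3) and~\eqref{eq_sorted}, the list of the $r_i(\vec y)$ is the list of the $r_i(\vec x)$, sorted by address and then by time.
So, $\varphi_\first$ and~\eqref{eq_sorted} imply that $r_i(\col{old})=r_j(\col{new})$ if $j<i$ is the latest earlier row with the same address, and that $r_i(\col{old})=0$ if there is no such row.

Let $M_1$ be the all-zero memory, and obtain $M_{i+1}$ from~$M_i$ by writing $r_i(\col{new})$ to the cell $r_i(\col{ad})$.
We have just shown that $r_i(\col{old})$ is the content of this cell in~$M_i$.
In particular, only stores change the memory, and every load returns the correct value.
Hence, by induction, the rows~$r_i$ and the memories~$M_i$ form the configurations of a run of~$\mach$, where the configuration at \texttt{STOP} may be repeated.
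Its $i$-th step consumes~$w_i$: this is the definition of \texttt{READ}, and in all other rows $\col{in}=0$ forces $w_i=\varepsilon$.
The run reaches \texttt{STOP} and consumes all of~$w$, so $w\in L$.

\ref{tables_complete}.)
An accepting run on~$w$ with $T$ steps yields a table with $m$ rows for every $m>T$.
To obtain it, repeat the last configuration as often as needed, let all steps other than loads and stores access cell~$0$, and fill the columns~$\vec y$ with the sorted list of accesses.
Every entry is at most~$m$, a line number, or a value that some variable takes during the run.

For $n=|w|\geq2$, there is such a run with $T\leq c_0n/\log n$ and values at most~$n^{c_0}$, where $c_0\geq 1$ is a constant.
Let $m=\max\{m_0,\lfloor c_0n/\log n\rfloor+1\}$.
Then, $m\log m=O(n)$, and $m\geq\sqrt n$ for all large~$n$.
So, a single~$c$ satisfies both bounds for all sufficiently long $w\in L$.
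Each of the finitely many remaining words of~$L$ has some table with $m\geq m_0\geq2$ rows, and we cover these by increasing~$c$.
\end{proof}

\end{document}
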